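\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\gb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
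\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{Morita equivalence of multiplicative gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify multiplicative $U(1)$-gerbes over second countable locally compact groups up to Morita equivalence, that is, up to equivalence of their 2-categories of representations on von Neumann algebras. The gerbes Morita equivalent to a given one are its duals along invariant Lagrangian subgroups of certain locally compact metric groups. They include the fibrewise Pontrjagin duals of Blanco, Uribe and Waldorf, who conjectured that there are no others. We show that this conjecture fails for connected Lie groups of dimension five, and that over compact Lie groups Morita equivalence is not even generated by Pontrjagin duality. The missing equivalences come from noncommutative tori.
\end{abstract}

\maketitle

\section*{Introduction}

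A multiplicative gerbe over a topological group $G$ is a $U(1)$-gerbe over $G$ with a coherently associative lift of the product. For fixed $G$ these objects are classified by Segal-Mitchison cohomology in degree three, which for a compact Lie group is $H^4(BG,\Z)$. Two of them are called Morita equivalent if their 2-categories of representations are equivalent. This can happen over non-isomorphic groups, and the purpose of this paper is to decide exactly when it does.

For finite groups the answer is due to Naidu \cite{Nai} and Uribe \cite{Uri}. One chooses a normal abelian subgroup $S$ on which the gerbe is trivialized in an invariant way, and replaces $S$ by its dual group. Blanco, Uribe and Waldorf \cite{BUW} extended this construction to central subgroups of topological groups. They called the result a fibrewise Pontrjagin dual and gave this duality as a sufficient condition for Morita equivalence. They conjectured that it is also necessary, and they left open both the classification and the foundations that it requires.

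The conjecture is false, because fibrewise Pontrjagin duality is not transitive. In Theorem \ref{connected} we exhibit a continuum of gerbes over connected Lie groups of dimension five which are all dual to one gerbe, while no two of them are dual to each other. This remains so if $S$ is allowed to be normal rather than central. The example applies to any notion of Morita equivalence for which duality is a sufficient condition.

To obtain the correct statement we need a 2-category of representations with enough morphisms. The maps of spaces used in \cite{BUW} do not suffice, even for groups of order four (Example \ref{four}). We therefore represent gerbes on von Neumann algebras and take all equivariant bimodules as morphisms, as one takes all module functors in the finite case. We allow all second countable locally compact groups, and we impose no continuity condition on an equivalence of 2-categories.

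Our main result is Theorem \ref{main}. Let $\gb{G,\alpha}$ be a multiplicative gerbe, and let $S$ be a closed normal abelian subgroup on which the alternation of $\alpha$ is trivial. There is then an extension $\wh S\to A\to S$ with a nondegenerate quadratic form and an action of $G$. To every closed $G$-invariant Lagrangian subgroup $L\subset A$ we attach a gerbe over an extension of $G/S$ by $\wh L$. \emph{These are precisely the gerbes Morita equivalent to $\gb{G,\alpha}$.} One may always arrange that $L\to S$ is injective with dense image, and Pontrjagin duality is the case in which this map is onto.

It follows that the conjecture does hold, with $S$ normal, for discrete groups and for semisimple Lie groups. On the other hand, gerbes of nondegenerate level over tori are Morita equivalent exactly when their lattices lie in the same genus. Finally, there are Morita equivalent gerbes over compact Lie groups which no finite chain of Pontrjagin dualities connects (Theorem \ref{compact}).

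For finite groups our parametrization is the one of Naidu and Nikshych \cite{NN}, and the idea of studying the supports of a Lagrangian subcategory of the center is theirs. For tori the group $A$ was found by Freed, Hopkins, Lurie and Teleman \cite{FHLT}; see also \cite{Wei}. Continuous families of Lagrangian lattices appear in the physics literature \cite{ACGHP}. Our representations are the classical twisted actions associated with $G$-kernels \cite{Sut}, and their relation with 2-groups and tensor categories is developed in \cite{KLW,BiK}. The tensor categories $\Hilb(G,\alpha)$ used below are studied in \cite{Mar,JLTWZ}. The main new step is to realize Lagrangians that do not project onto a closed subgroup. We do this with noncommutative tori and the Witt group of $\Q$.

We define the 2-category of representations in \S\ref{sec:rep}, and we construct equivalences from birepresentations in \S\ref{sec:birep}. In \S\ref{sec:center} we describe the center and its Lagrangian subgroups, and in \S\ref{sec:dual} we show that all of them are realized. The classification is proved in \S\ref{sec:morita}, and \S\ref{sec:ex} contains the examples. The facts on measurability that we use are collected in Appendix A.

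\section{Representations of multiplicative gerbes}\label{sec:rep}

Groups are second countable and locally compact unless they are called Polish or Borel. Hilbert spaces are separable, and von Neumann algebras have separable predual. We write $Z(M)$ for the center of $M$, and $e(t)=\exp(2\pi i t)$.

\subsection{Multiplicative gerbes}
A \emph{multiplicative gerbe} $\gb{G,\alpha}$ is a group $G$ with a normalized Borel 3-cocycle $\alpha\colon G^3\to U(1)$. Two gerbes are isomorphic if an isomorphism of topological groups matches their cohomology classes. With coefficients in $U(1)$, Borel cochains compute Segal-Mitchison cohomology \cite[Thm.~E]{AM}, so the isomorphism classes are those of \cite{BUW}. Cochains defined almost everywhere give the same cohomology \cite{Moo}.

Several constructions below are given by the same formulas as for discrete groups. These formulas are finite products of values of cochains and of Borel sections. They therefore define Borel maps, and the identities between them hold everywhere.

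\subsection{Objects}
A \emph{representation} of $\gb{G,\alpha}$ is a nonzero von Neumann algebra $M$ with normalized Borel maps $\theta\colon G\to\Aut(M)$ and $u\colon G^2\to U(M)$ such that
\begin{equation}\label{action}
\begin{split}
\theta_g\theta_h&=\Ad u(g,h)\circ\theta_{gh},\\
\theta_g(u(h,k))\,u(g,hk)&=\alpha(g,h,k)\,u(g,h)\,u(gh,k).
\end{split}
\end{equation}
A change of $\alpha$ by a coboundary is absorbed by rescaling $u$. A cochain $\psi$ with $d\psi=\alpha$ defines a representation $\C_\psi$ on $\C$. Cocycles multiply under tensor products, and $(M^\op,\theta,u^*)$ is a representation of $\gb{G,\alpha^{-1}}$.

\subsection{Morphisms}
A morphism $M\to N$ consists of a Hilbert space $\HH$, a normal $*$-homomorphism $\rho\colon M\to B(\HH)\otimes N$, and a Borel family of partial isometries $w_g\in B(\HH)\otimes N$ from $\theta_g(\rho(1))$ to $\rho(1)$, such that
\begin{equation}\label{morphism}
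w_g\,\theta_g(\rho(x))=\rho(\theta_g(x))\,w_g,\qquad
w_g\,\theta_g(w_h)\,u(g,h)=\rho(u(g,h))\,w_{gh}.
\end{equation}
We compose morphisms by composing the homomorphisms and tensoring the Hilbert spaces. Passing to $\rho(1)(\HH\otimes L^2N)$ identifies morphisms with equivariant Hilbert bimodules.

A \emph{conjugacy} is a morphism with $\HH=\C$ and $\rho$ bijective. Every $M$ is equivalent to $M\otimes B(\ell^2)$, and every equivalence of properly infinite representations is isomorphic to a conjugacy.

\subsection{2-Morphisms}
A 2-morphism $(\rho,w)\Rightarrow(\rho',w')$ is an element $W=\rho'(1)W\rho(1)$ of $B(\HH,\HH')\otimes N$ with $W\rho(x)=\rho'(x)W$ and $Ww_g=w'_g\theta_g(W)$. In particular $\End(\id_M)=Z(M)^G$. We obtain a 2-category $\Rep\gb{G,\alpha}$.

\begin{definition}
Two multiplicative gerbes are \emph{Morita equivalent} if there is an equivalence between their 2-categories of representations which is linear and $*$-preserving on 2-morphisms and has unitary coherence data.
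\end{definition}

\begin{example}\label{four}
In \cite{BUW} a morphism of representations covers an equivariant map of spaces. The gerbe $\gb{\Z/4,1}$ has three transitive representations, and any two are joined by such a morphism in at least one direction. Its dual over $\Z/2\times\Z/2$ also has three, whose stabilizers are the trivial group and the two factors. There is no equivariant map between the last two. With these morphisms alone, the two 2-categories are thus neither equivalent nor anti-equivalent. This is why we admit all bimodules.
\end{example}

\subsection{Induced representations}
Let $S\subset G$ be a closed subgroup. A \emph{field} over $G/S$ is a representation of the action groupoid $G\ltimes G/S$ on a fixed algebra $N$. Thus $\theta$ and $u$ depend in a Borel way on a point of $G/S$, and satisfy \eqref{action} everywhere. Morphisms of fields are defined likewise.

A Borel section identifies this groupoid with the product of $S$ and a pair groupoid. As for discrete groups, restriction to the base point is therefore an equivalence from fields to $\Rep\gb{S,\alpha}$. Its inverse pulls back along the retraction onto $S$, and multiplies $u$ by the usual cochain comparing $\alpha$ with its pullback. The field extending $N$ defines a representation $\Ind_S^GN$ of $\gb{G,\alpha}$ on $L^\infty(G/S)\otimes N$. If $S$ is normal, the restriction of the field to the point $gS$ is the \emph{conjugate} ${}^gN$, and $N\mapsto{}^gN$ is an autoequivalence of $\Rep\gb{S,\alpha}$.

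\subsection{The canonical representation}
Put $R_G=\Ind_1^G\C$. Let $\Hilb(G,\alpha)$ be the category of Hilbert spaces with a spectral measure on $G$. Its tensor product is convolution, and its associativity constraint is multiplication by $\alpha$. Its simple objects are the point masses $\delta_g$, and all its endomorphism algebras are of type I.

\begin{lemma}\label{canonical}
\textup{(a)} There is a tensor equivalence $\End(R_G)\simeq\Hilb(G,\alpha)$ under which the $\delta_g$ are the right translations.

\textup{(b)} If $Z(M)\cong L^\infty(G)$ equivariantly, then $M\simeq R_G\otimes N$ for a factor $N$ with trivial action.

\textup{(c)} Let $F\colon\Hilb(H,\beta)\to\Hilb(G,\alpha)$ be a unitary tensor equivalence. Then $F(\delta_h)\cong\delta_{\phi(h)}$ for an isomorphism of topological groups $\phi$ with $\phi^*[\alpha]=[\beta]$.
\end{lemma}

\begin{proof}
(a) An endomorphism is a Hilbert space with a spectral measure on pairs $(x,x')\in G^2$, absolutely continuous in each variable, and with a covariant twisted action of $G$. The twist is a coboundary, since $G$ acts freely on $G^2$ with a Borel transversal. By Mackey's imprimitivity theorem the space is $L^2(G)\otimes\YY$. The spectral measure of $x^{-1}x'$ is invariant, so it comes from a spectral measure on $\YY$, and any spectral measure can occur. The tensor structure is computed as for discrete groups.

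(b) Disintegrate $M=\int M_x\,dx$. The action gives measurable families of isomorphisms $\theta_{x,y}\colon M_y\to M_x$ and of unitaries $u_{x,y,z}\in M_x$, satisfying \eqref{action} almost everywhere. By Fubini's theorem there is a $z$ for which these identities hold almost everywhere in the remaining variables when the source is $z$. Then $\int\theta_{x,z}\,dx$ and $w_g(x)=u_{x,g^{-1}x,z}^*$ satisfy \eqref{morphism} almost everywhere, for the representation $R_G\otimes M_z$ based at $z$. Now apply (A4).

(c) The object $F(L^2H)$ has a commutative endomorphism algebra and is invariant under all $\delta_g$. Hence it is $L^2G$. The resulting isomorphism $L^\infty(H)\cong L^\infty(G)$ comes from a nonsingular bijection $\phi$, defined almost everywhere.

Suppose that $f\colon Y\to H$ sends a measure on $Y$ to an absolutely continuous measure. Then $L^2Y$ is a summand of $L^2H\otimes\ell^2$, and so $F(L^2Y)$ is the $L^\infty(Y)$-module $L^2Y$ graded by $\phi\circ f$. Apply this to the product map $H^2\to H$. The tensor structure of $F$ at $(L^2H,L^2H)$ is $L^\infty(H^2)$-linear, so it is a measurable 2-cochain $c$. Since it preserves gradings, $\phi(hk)=\phi(h)\phi(k)$ almost everywhere. By (A1) we may take $\phi$ to be an isomorphism of topological groups. The coherence of $F$ says that $\phi^*\alpha$ and $\beta$ differ by $dc$ almost everywhere. The same argument applied to $\delta_h\otimes L^2H$ gives $F(\delta_h)\cong\delta_{\phi(h)}$.
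\end{proof}

We shall twice use the following remark. Let $N$ be a factor with trivial action. The coarse bimodule of $N$ defines an object of $\End(M\otimes N)$ with endomorphism algebra $Z(M)^G\otimes N^\op\otimes N$. Hence
\begin{equation}\label{typeI}
\End(M\otimes N)\simeq\Hilb(H,\beta)\quad\Longrightarrow\quad N\text{ is of type I}.
\end{equation}

\section{Birepresentations}\label{sec:birep}

\subsection{Tensor product}
A \emph{birepresentation} of $\gb{G,\alpha}$ and $\gb{H,\beta}$ is a representation $M$ of $\gb{G\times H,\alpha/\beta}$. We speak of the left action of $G$ and the right action of $H$. The automorphism $\sigma_h$ given by $h\in H$ is a conjugacy of the left representation, with $w_g=u(h,g)u(g,h)^*$, and the $u(h,h')$ are 2-morphisms. Conversely, Borel families of conjugacies and 2-morphisms satisfying \eqref{action} for $\beta^{-1}$ define a birepresentation. The opposite $M^\op$ is a birepresentation of $\gb{H,\beta}$ and $\gb{G,\alpha}$.

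Let $N$ be a representation of $\gb{H,\beta}$. The diagonal action of $H$ on $M\otimes N$ has trivial 3-cocycle, so we can form the twisted crossed product \cite{Sut}
\[
M\otimes_HN=(M\otimes N)\rtimes H .
\]
A morphism $(\rho,w)$ extends to crossed products by $\lambda_h\mapsto w_h\lambda_h$, where the $\lambda_h$ are the canonical unitaries. This is compatible with composition and with 2-morphisms. Hence $G$ acts on $M\otimes_HN$, and we obtain a 2-functor
\[
M\otimes_H-\colon\Rep\gb{H,\beta}\to\Rep\gb{G,\alpha}.
\]
In the same way birepresentations can be composed. The composition is associative, since both iterated crossed products are the crossed product by the product group. It is reversed by taking opposites.

The cocycle $\alpha/\alpha$ is trivial on the diagonal $\Delta\subset G\times G$. Put $I_G=\Ind_\Delta^{G\times G}\C$. This is $R_G$ with the right action by translations. The following is the imprimitivity theorem of Takesaki and Green \cite{Tak,Gre} in our setting.

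\begin{lemma}\label{green}
Let $N$ be a representation of $\gb{G,\alpha}$ and let $N'$ be one of $\gb{S,\alpha^{-1}}$, where $S\subset G$ is closed. There are natural equivalences
\[
I_G\otimes_GN\simeq N,\qquad(\Ind_S^GN')\otimes_GN\simeq N'\otimes_SN .
\]
\end{lemma}

\begin{proof}
In the second case the tensor product is a field over $G/S$ with trivial 3-cocycle and restriction $N'\otimes N$. Its crossed product by $G$ is the crossed product by $S$ and by the pair groupoid of $G/S$. This is $B(L^2(G/S))\otimes(N'\otimes_SN)$.

In the first case $I_G\otimes N$ is induced from the representation $N$ of $\Delta$, and its 3-cocycle depends only on the first factor of $G\times G$. Use the section with values in the second factor. The retraction is then the first projection, which preserves the cocycle. So the second factor acts only by translations, and the crossed product is $B(L^2G)\otimes N$. The first factor acts on it diagonally, through the regular representation on $L^2G$.

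Both isomorphisms are given by the sections, and so are natural.
\end{proof}

\subsection{Invertible birepresentations}
A birepresentation is \emph{invertible} if it has an inverse for the composition, the units being $I_G$ and $I_H$. By Lemma \ref{green} an invertible $M$ defines a Morita equivalence. This equivalence sends $R_H$ to $M$, and the right translations to the $\sigma_h$. We also call the left representation $M$ invertible, and we call $\gb{H,\beta}$ its \emph{partner}.

\begin{lemma}\label{criterion}
A birepresentation $M$ is invertible if and only if $M^\op\otimes_GM$ and $M\otimes_HM^\op$ are of type I, with centers isomorphic to $L^\infty(H)$ and $L^\infty(G)$ equivariantly for the left actions.
\end{lemma}

\begin{proof}
Put $D=M^\op\otimes_GM$, and suppose that $M$ is invertible. The standard module of $D$ is an equivariant $M$-bimodule with endomorphism algebra $D^\op$. It is invariant under the $\sigma_h$, by the standard implementation of the action of $H$ on $D$. In $\End(M)\simeq\Hilb(H,\beta)$ it is therefore a multiple of $L^2H$. So $D$ is of type I, and its center is $L^\infty(H)$ with the action by translations. The other product is treated in the same way.

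Conversely, suppose that the condition holds. By Lemma \ref{canonical}(b), $D\simeq R_H$ as a left representation. The right action of $h$ is then isomorphic to the right translation by an element $\phi(h)$, and $\phi$ is a Borel homomorphism. The flip is an anti-automorphism of $D$ exchanging the two actions. So the right action on the center is also free and transitive, and $\phi$ is an automorphism. Choose the isomorphisms with the right translations in a Borel way, by (A3). They are unique up to scalars, so they match the two right actions up to a 2-cochain. Thus $D$ is $I_H$ twisted by an automorphism of $\gb{H,\beta}$, and is invertible. Likewise $M\otimes_HM^\op$ is invertible, and hence so is $M$.
\end{proof}

\begin{example}\label{fourier}
For $S$ abelian, the pairing of $S$ with $\wh S$ makes $\C$ a birepresentation of $\gb{S,1}$ and $\gb{\wh S,1}$. The two products in Lemma \ref{criterion} are the group von Neumann algebras with the dual actions, so it is invertible. Consequently every representation $\C_\psi$ of a gerbe over $S$ is invertible.
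\end{example}

\subsection{Extension from a normal subgroup}
The next result produces the dual gerbe from a duality for a normal subgroup.

\begin{proposition}\label{extension}
Let $S\subset G$ be closed and normal, let $K=G/S$, and let $M_0$ be an invertible birepresentation of $\gb{S,\alpha}$ and $\gb{S',\beta_0}$.

\textup{(a)} Suppose that ${}^gM_0\simeq M_0$ in $\Rep\gb{S,\alpha}$ for all $g\in G$. Then there are an extension $S'\to H\to K$ and a cocycle $\beta$ on $H$ extending $\beta_0$, such that $M_0\otimes B(\ell^2)$ extends to a representation of $\gb{G\times_KH,\alpha/\beta}$.

\textup{(b)} If $M_0$ extends to such a representation, then $M=\Ind_{G\times_KH}^{G\times H}M_0$ is invertible. Its left representation is $\Ind_S^GM_0$.
\end{proposition}

\begin{proof}
(a) We may assume that $M_0$ is properly infinite. Let $\mathbf M$ be the field over $K$ extending the left representation $M_0$, and let $\mathbf M^k$ be its right translate by $k\in K$. Conjugacies of fields $\mathbf M^k\to\mathbf M$ exist by hypothesis. Their isomorphism classes, for all $k$, form a group $H$ under composition. It is an extension of $K$ by the group of invertible objects of $\End(M_0)$, which is $S'$.

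The conjugacies of $M_0$ with itself form a Polish group $\Gamma$, by (A4). The pairs consisting of $k$ and a conjugacy ${}^kM_0\to M_0$ form a standard Borel space, whose fibres over $K$ are free $\Gamma$-orbits. By (A3) there is a Borel choice $c_k$ of such conjugacies, with $c_1=\id$, and we extend them to the fields. Composing $\sigma_{s'}$ with an inner conjugacy gives a Borel bijection $S'\times U(M_0)/U(1)\to\Gamma$, and its inverse is Borel. Hence the representatives $\sigma_{s'}c_k$ identify $H$ with $S'\times K$, and the product is Borel. By (A2), $H$ is locally compact.

Choose Borel 2-morphisms comparing these representatives with their products, extending those given on $S'$. Since $Z(M_0)^S=\C$, they satisfy \eqref{action} for a scalar Borel 3-cocycle, which we call $\beta^{-1}$. We have obtained a field for $\gb{G\times H,\alpha/\beta}$ over $K$. Restrict it to the base point.

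(b) The group $G\times S'$ is transitive on $K$ with stabilizer $S\times S'$. So the restriction of $M$ to $G\times S'$ is induced from $M_0$, and similarly for $S\times H$. In particular $M\simeq L^\infty(K)\otimes M_0$ as a representation of $S$. For $D=M^\op\otimes_GM$, Lemma \ref{green} gives
\[
D\simeq M_0^\op\otimes_SM\simeq L^\infty(K)\otimes(M_0^\op\otimes_SM_0)
\]
as representations of $S'$. Here $L^\infty(K)$ corresponds to the central subalgebra $L^\infty(K\times K)^G$ of $D$. The left action of $H$ on its spectrum is transitive with stabilizer $S'$. By Lemma \ref{criterion} for $M_0$, the algebra $D$ is of type I, and the spectrum of its center is an $H$-space over $H/S'$ whose fibres are free transitive $S'$-spaces. This $H$-space is $H$. The situation is symmetric in $G$ and $H$, so Lemma \ref{criterion} applies to $M$.
\end{proof}

\section{The center}\label{sec:center}

\subsection{Central transformations}
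A \emph{central transformation} is a unitary pseudonatural transformation $z$ of the identity of $\Rep\gb{G,\alpha}$. It assigns to each $N$ an endomorphism $z(N)$, and to each morphism $\rho$ a half-braiding $z\circ\rho\cong\rho\circ z$. Central transformations form a braided category, which is preserved by Morita equivalences. To describe it, put
\[
\tau_y(g,h)=\frac{\alpha(g,h,y)\,\alpha(ghy(gh)^{-1},g,h)}{\alpha(g,hyh^{-1},h)} .
\]
Let $\ZZ(G,\alpha)$ be the category of Hilbert spaces $\XX$ with a spectral measure $E$ on $G$ and a Borel family of unitaries $T_g$ such that
\begin{equation}\label{central}
T_gE(Y)T_g^*=E(gYg^{-1}),\qquad T_gT_h=T_{gh}\int\tau_y(g,h)\,dE(y).
\end{equation}
For a representation $N$ put $\kappa(g,y)=u(gyg^{-1},g)u(g,y)^*$. Three applications of \eqref{action} give
\[
\kappa(g,hyh^{-1})\,\theta_g(\kappa(h,y))\,u(g,h)=\tau_y(g,h)^{-1}\,\theta_{ghy(gh)^{-1}}(u(g,h))\,\kappa(gh,y).
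\]
Therefore the formulas
\begin{equation}\label{zX}
\rho(x)=\int dE(y)\otimes\theta_y(x),\qquad w_g=(T_g\otimes1)\int dE(y)\otimes\kappa(g,y)
\end{equation}
define an endomorphism $z_\XX(N)$. Its half-braiding with a morphism $(\rho',w')$ is $\int dE(y)\otimes w'_y$. The tensor product of the $z_\XX$ is convolution, and the braiding sends $\xi\otimes\eta\in\XX_x\otimes\YY_y$ to $T_x\eta\otimes\xi$, as for finite groups.

\begin{proposition}\label{center}
The functor $\XX\mapsto z_\XX$ is an equivalence from $\ZZ(G,\alpha)$ to the category of central transformations.
\end{proposition}

\begin{proof}
We first show that evaluation at $R_G$ is a fully faithful functor from central transformations to the Drinfeld center of $\End(R_G)$. A normal representation $\pi$ of the algebra $N$ defines a morphism $\rho_\pi\colon N\to R_G$, with $\rho_\pi(x)(y)=\pi(\theta_{y^{-1}}(x))$. The 2-morphisms $\rho_\pi\Rightarrow\rho_{\pi'}$ are the intertwiners $\pi\to\pi'$, since invariant functions on $G$ are constant. Moreover $\rho_\pi\circ\rho\cong\rho_{\pi\circ\rho}$ for every morphism $\rho$, and $\delta_g\circ\rho_\pi\cong\rho_{\pi\circ\theta_{g^{-1}}}$.

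Let $f\colon z(R_G)\Rightarrow z'(R_G)$ respect the half-braidings. Composing $f$ with $\rho_\pi$ gives intertwiners $\pi\circ z(N)\to\pi\circ z'(N)$, natural in $\pi$. By the bicommutant theorem they are of the form $\pi(f_N)$ for a unique operator $f_N$ with coefficients in $N$. Compatibility of $f$ with the $\delta_g$ says that $f_N$ intertwines the cocycles $w_g$. The isomorphisms $\rho_\pi\circ\rho\cong\rho_{\pi\circ\rho}$ show that the $f_N$ respect the half-braidings. They form the unique extension of $f$.

It remains to identify the Drinfeld center of $\Hilb(G,\alpha)$ with $\ZZ(G,\alpha)$. As for finite groups, the half-braidings with the $\delta_g$ amount to unitaries $T_g$ satisfying \eqref{central}. The half-braiding with $L^2G$ commutes with $L^\infty(G)$, so it is a measurable family $T'_h$. Multiplicativity for $\delta_g\otimes L^2G$ shows that $T_gT'_h$ and $T'_{gh}$ are related as in \eqref{central}, for each $g$ and almost every $h$. So $T$ is Borel, and $T'_h=T_hc$ for a constant $c$. Multiplicativity for $L^2G\otimes L^2G$ gives $c=1$. Finally, the half-braiding with any $\YY$ is determined by that with $L^2G$, because $\YY\otimes L^2G$ is a multiple of $L^2G$.
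\end{proof}

\subsection{Pointed representations}
Call $M\in\Rep\gb{G,\alpha}$ \emph{pointed}, with partner $\gb{H,\beta}$, if it is the image of $R_H$ under some equivalence $\Rep\gb{H,\beta}\to\Rep\gb{G,\alpha}$. Invertible representations are pointed. Put
\[
\LL_M=\{\XX\in\ZZ(G,\alpha)\mid z_\XX(M)\text{ is a multiple of }\id_M\}.
\]
Two objects \emph{centralize} each other if their double braiding is the identity.

\begin{lemma}\label{unique}
Let $M$ and $M'$ be pointed.

\textup{(a)} An object belongs to $\LL_M$ if and only if it centralizes every object of $\LL_M$.

\textup{(b)} If $\LL_M\subset\LL_{M'}$, then $M\simeq M'$ and their partners are isomorphic.
\end{lemma}

\begin{proof}
By Proposition \ref{center} we may transport everything to the partner of $M$, and so assume that $M=R_G$. Then $\LL_M$ consists of the objects supported at $1$, that is, of the unitary representations of $G$. The double braiding of $\XX$ with the regular representation $\lambda$ is $\int dE(y)\otimes\lambda_y$. This proves (a).

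For (b), a trivialization of $z_\lambda(M')$ is a unitary $W\in B(\HH,L^2G)\otimes Z(M')$ with $W=\lambda_g\theta_g(W)$. Write $Z(M')=L^\infty(\Omega)$. The $G$-space $\Omega$ is ergodic because $\End(\id_{M'})=\C$, and $W$ is an equivariant map from $\Omega$ to the space of unitaries $\HH\to L^2G$. On this space $G$ acts freely with countably separated orbits, since $\lambda(G)$ is closed in $U(L^2G)$. So $W$ takes values in one orbit. We obtain an equivariant map $\Omega\to G$, and ergodicity gives $\Omega\cong G$. Now Lemma \ref{canonical}(b) and \eqref{typeI} give $M'\simeq R_G$. The partners are isomorphic by Lemma \ref{canonical}(a) and (c).
\end{proof}

\subsection{Metric groups}\label{metric}
Let $S$ be abelian. The ratio $\tau_y(s,t)/\tau_y(t,s)$ is the alternation of $\alpha$. It is a Borel character in each variable, and so is continuous in each. We say that $\gb{S,\alpha}$ is of \emph{abelian type} if this ratio is trivial. In that case put
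\[
A=A(S,\alpha)=\{(y,\chi)\mid y\in S,\ \chi\colon S\to U(1)\text{ Borel},\ \chi(s)\chi(t)=\tau_y(s,t)\chi(st)\}.
\]
This is the abelian group of one-dimensional objects of $\ZZ(S,\alpha)$. We write it additively. Its sum, its self-braiding $q$ and its double braiding $b$ are
\begin{gather*}
(y,\chi)+(y',\chi')=\big(yy',\ s\mapsto\chi(s)\chi'(s)\tau_s(y,y')\big),\\
q(y,\chi)=\chi(y),\qquad b((y,\chi),(y',\chi'))=\chi(y')\chi'(y).
\end{gather*}
Thus $q$ is a quadratic form with associated bicharacter $b$.

Symmetric Borel 2-cocycles on $S$ are coboundaries \cite{BaK}, so there is an exact sequence
\[
0\to\wh S\to A\xrightarrow{\ p\ }S\to1 .
\]
By (A3) it has a Borel section $y\mapsto(y,\chi_y)$, and by (A2) the group $A$ is locally compact. The bicharacter $b$ is continuous by (A1). So is $q$, since $a\mapsto(a,q(a))$ is a Borel homomorphism to the central extension defined by $b$. The map $A\to\wh A$ given by $b$ induces the identity on $\wh S$ and on $S$, and is therefore an isomorphism. A closed subgroup $L$ is \emph{Lagrangian} if $q|_L=1$ and $L^\perp=L$. An example is $\wh S$.

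For an object of $\ZZ(S,\alpha)$, the operators $T_s\int\chi_y(s)^{-1}dE(y)$ form a unitary representation of $S$ commuting with $E$. So objects are spectral measures on $A$, and $\ZZ(S,\alpha)$ is of the form $\Hilb(A,\omega)$. The double braiding is multiplication by $b$.

For a representation $N$ of $\gb{S,\alpha}$ put $L(N)=\{a\in A\mid z_a(N)\cong\id_N\}$. We have
\begin{equation}\label{isotropic}
q|_{L(N)}=1 .
\end{equation}
Indeed, if $a=(y,\chi)\in L(N)$, then $\theta_y=\Ad W$ and $\chi(s)\kappa(s,y)=W\theta_s(W)^*$ for some unitary $W$. Setting $s=y$ gives $\chi(y)=1$.

\begin{lemma}\label{abelian}
Let $\gb{S,\alpha}$ be of abelian type, and let $M_0$ be pointed with partner $\gb{S',\beta}$. Then $\gb{S',\beta}$ is of abelian type, and the equivalence induces an isometry $A(S',\beta)\cong A(S,\alpha)$ sending $\wh{S'}$ to $L(M_0)$. In particular $L(M_0)$ is Lagrangian, with dual group $S'$. The category $\LL_{M_0}$ consists of the objects supported on $L(M_0)$.
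\end{lemma}

\begin{proof}
Every simple object of $\ZZ(S,\alpha)$ is invertible. So every simple object of $\ZZ(S',\beta)$ is one-dimensional. For the irreducible unitary representations of $S'$ this shows that $S'$ is abelian. For the irreducible projective representations with cocycle $\tau_y$ it shows that $\tau_y$ is symmetric. Lemma \ref{canonical}(c) now gives a topological isomorphism of the two groups $A$. It preserves the self-braiding, and it sends $L(R_{S'})=\wh{S'}$ to $L(M_0)$.

An object of $\LL_{M_0}$ centralizes every point of $L(M_0)$, so it is supported on $L(M_0)^\perp=L(M_0)$. The converse then follows from Lemma \ref{unique}(a).
\end{proof}

\subsection{Lagrangian pairs}
Let $S\subset G$ be a closed normal abelian subgroup with $\gb{S,\alpha}$ of abelian type. Conjugation acts on $A(S,\alpha)$ by the isometries
\[
g\cdot(y,\chi)=\big(gyg^{-1},\ gsg^{-1}\mapsto\chi(s)\,\tau_y(gsg^{-1},g)/\tau_y(g,s)\big).
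\]
The subgroup $S$ acts trivially, and $L({}^gN)=g\cdot L(N)$.

An object of $\ZZ(G,\alpha)$ supported on $S$ restricts to an object of $\ZZ(S,\alpha)$. It thus has a spectral measure on $A$, which by \eqref{central} is covariant for this action. The double braiding of two such objects is again multiplication by $b$. Let $J\subset A$ be a closed invariant subgroup. Inducing the object $L^2J$ from $S$ to $G$ gives an object $\XX_J\in\ZZ(G,\alpha)$. Its restriction is the direct integral over $G/S$ of the conjugates of $L^2J$, which is a multiple of $L^2J$.

\begin{definition}
A \emph{Lagrangian pair} for $\gb{G,\alpha}$ is a subgroup $S$ as above with a $G$-invariant Lagrangian $L\subset A(S,\alpha)$. It is \emph{reduced} if $L\cap\wh S=0$, or equivalently if $p(L)$ is dense in $S$. We write $\LL(S,L)$ for the category of objects of $\ZZ(G,\alpha)$ which are supported on $S$ and whose spectral measure on $A$ is supported on $L$.
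\end{definition}

\section{Duality along Lagrangian subgroups}\label{sec:dual}

Let $\gb{S,\alpha}$ be of abelian type. We call a Lagrangian $L\subset A(S,\alpha)$ \emph{realizable} if $L=L(M_0)$ for an invertible representation $M_0$. The aim of this section is to show that this always holds. The next proposition explains why no equivariance is required of $M_0$.

\begin{proposition}\label{induce}
Let $(S,L)$ be a Lagrangian pair for $\gb{G,\alpha}$, and suppose that $M_0$ realizes $L$. Then $M=\Ind_S^GM_0$ is invertible and $\LL_M=\LL(S,L)$. Its partner $\gb{H,\beta}$ lives over an extension of $K=G/S$ by $\wh L$, and the isometry $A(\wh L,\beta)\cong A(S,\alpha)$ is $K$-equivariant.
\end{proposition}

\begin{proof}
Each conjugate ${}^gM_0$ is pointed, with $L({}^gM_0)=L$. By Lemmas \ref{abelian} and \ref{unique}(b) it is equivalent to $M_0$. So Proposition \ref{extension} applies. An element of $G\times_KH$ identifies the birepresentation $M_0$ with its conjugate by that element, which gives the equivariance.

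Let $\XX\in\LL(S,L)$. Then $z_\XX(M)$ is a morphism of fields over $K$. Its restriction to the base point is a multiple of the identity by Lemma \ref{abelian}, and so $\XX\in\LL_M$. Conversely, let $\XX\in\LL_M$. Then $z_\XX(M)$ fixes $L^\infty(K)\subset Z(M)$, so $\XX$ is supported on $S$ by \eqref{zX}. It also centralizes $\XX_L\in\LL_M$, so it is supported on $L^\perp=L$.
\end{proof}

This gives two ways of simplifying the problem.

\emph{Change of gerbe.} Suppose that $M_1$ realizes $L_1$, with partner $\gb{S_1,\alpha_1}$. Lemma \ref{abelian} identifies $A$ with $A(S_1,\alpha_1)$, and $L_1$ with $\wh{S_1}$. If $M_2$ realizes $L_2$ for $\gb{S_1,\alpha_1}$, then $M_1\otimes_{S_1}M_2$ realizes it for $\gb{S,\alpha}$. So, to deduce the realizability of $L_2$ from that of $L_1$, we may assume that $L_1=\wh S$.

\emph{Restriction.} Let $P\subset S$ be a closed subgroup containing $p(L)$, and let $P^\perp\subset\wh S$ be its annihilator. Restricting $\chi$ to $P$ identifies $A(P,\alpha)$ with $p^{-1}(P)/P^\perp$, on which $S$ acts trivially. By Proposition \ref{induce}, $L$ is realizable if $L/P^\perp$ is.

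\subsection{Compact and discrete subgroups}

\begin{lemma}\label{closed}
Let $L_1,L_2$ be Lagrangians such that $L_1+L_2$ is closed and $L_2/(L_1\cap L_2)$ is compact or discrete. Then $L_1$ is realizable if and only if $L_2$ is.
\end{lemma}

\begin{proof}
The hypothesis is symmetric, since the groups $L_i/(L_1\cap L_2)$ are dual to each other. We may assume that $L_1=\wh S$ and restrict to $P=p(L_2)$. Thus $P$ is compact or discrete, and the Lagrangian to be realized is a section $\{(y,\chi_y)\mid y\in P\}$. By Example \ref{fourier} and \eqref{zX} it suffices to find $\psi$ with
\begin{equation}\label{psi}
d\psi=\alpha,\qquad\chi_y(s)=\psi(s,y)/\psi(y,s).
\end{equation}

Suppose that $P$ is discrete. The pair $(\alpha,\chi)$ is an abelian 3-cocycle with trivial quadratic form. By the theorem of Eilenberg and Mac Lane \cite[\S3]{JS} it is an abelian coboundary, which is \eqref{psi}.

Suppose that $P$ is compact. By \cite[Thm.~B]{AM} we may assume that $\alpha$ is inflated from a Lie quotient $P/P_0$. Then $y\mapsto\chi_y$ is a continuous homomorphism from $P_0$ to the discrete group $\wh P$. After shrinking $P_0$ it is trivial. Since $\chi_y(s)\chi_s(y)=1$, the function $\chi_y(s)$ then descends to $P/P_0$ in both variables. So we may assume that $P=U(1)^n\times F$ with $F$ finite.

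By the discrete case, $\alpha$ is trivial on every finite subgroup. By the K\"unneth formula, a class in $H^3(P,U(1))=H^4(BP,\Z)$ that vanishes on all the subgroups $(\Z/m)^n\times F$ is zero. So we may take $\alpha=1$. Then $\chi$ is a continuous alternating bicharacter of a compact group. It factors through a finite quotient, and is therefore the antisymmetrization of a bicharacter $\psi$.
\end{proof}

\subsection{Noncommutative tori}\label{tori}
Let $P=V/\Lambda$ be a torus. Choose a Borel section $x\mapsto\tilde x\in V$ with $\tilde0=0$, and put $n(x,y)=\tilde x+\tilde y-\widetilde{x+y}$. An integral bilinear form $B$ on $\Lambda$ defines the cocycle
\[
\alpha_B(x,y,z)=e\big(B(\tilde x,n(y,z))\big).
\]
Every class in $H^3(P,U(1))=H^4(BP,\Z)$ arises in this way, and the classes correspond bijectively to the even forms $Q=B+B^t$; see \cite{Gan}. We call $Q$ the \emph{level}.

Here $\tau_y(s,t)=e(B(\tilde y,n(s,t)))$. So the elements of $A$ are the pairs $(y,\chi)$ with $\chi(s)=e(B(\tilde y,\tilde s)+m(\tilde s))$ and $m\in\Lambda^*$. Sending such a pair to $(\tilde y,m)$ gives
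\[
A=(V\times\Lambda^*)/\{(\lambda,-Q\lambda)\mid\lambda\in\Lambda\},\qquad q(v,m)=e\big(B(v,v)+m(v)\big).
\]
Thus $A$ contains no nontrivial torus exactly when $Q$ is nondegenerate. Assume this, and put $\Lambda^\#=Q^{-1}\Lambda^*$. The map $(v,m)\mapsto(v+Q^{-1}m,[Q^{-1}m])$ gives
\begin{equation}\label{split}
A=V\times\Lambda^\#/\Lambda,\qquad\wh P=\{(\xi,[\xi])\mid\xi\in\Lambda^\#\}.
\end{equation}
The form $q$ is $e(Q(v,v)/2)$ on the first factor, and is the inverse of the discriminant form on the second.

\begin{lemma}\label{rotation}
Let $g\in O(V,Q)$ be such that $1-g$ is invertible. Then $(g\times1)\wh P$ is realizable.
\end{lemma}

\begin{proof}
The form $X(x,y)=Q((1-g)^{-1}x,y)$ is nondegenerate, and $X+X^t=Q$. So $\Theta=X-B$ is antisymmetric. Let $M_0$ be the twisted group von Neumann algebra of $\Lambda$, with generators satisfying $U_\lambda U_\mu=e(\Theta(\lambda,\mu)/2)U_{\lambda+\mu}$.

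We first define the action of $P\times P$. For $\mathbf x=(x,y)$ and $\mathbf x'=(x',y')$ in $V\oplus V$ put
\[
\theta_{\mathbf x}(U_\nu)=e\big(X(x,\nu)-X(\nu,y)\big)U_\nu,\qquad
\vartheta(\mathbf x,\mathbf x')=\tfrac12\Theta(x+y,x'+y')+B(x,y').
\]
For $\gamma=(\lambda,\mu)\in\Lambda\oplus\Lambda$ put $U_\gamma=U_{\lambda+\mu}$. Then $\theta_\gamma=\Ad U_\gamma$, and
\begin{align*}
U_\gamma U_{\gamma'}&=e(\vartheta(\gamma,\gamma'))\,U_{\gamma+\gamma'},\\
\theta_{\mathbf x}(U_\gamma)&=e\big(\vartheta(\mathbf x,\gamma)-\vartheta(\gamma,\mathbf x)+B(x,\lambda)-B(\mu,y)\big)\,U_\gamma .
\end{align*}
Let $\mathbf s\in P\times P$ act by $\theta_{\tilde{\mathbf s}}$, and with $n=n(\mathbf s,\mathbf t)$ put
\[
u(\mathbf s,\mathbf t)=e\big(\vartheta(\tilde{\mathbf s},\tilde{\mathbf t})-\vartheta(n,\widetilde{\mathbf s+\mathbf t})\big)\,U_n .
\]
This is the factor set of our section in the central extension of $V\oplus V$ defined by $e(\vartheta)$. Conjugation in that extension differs from $\theta$ by the factor $e(B(x,\lambda)-B(\mu,y))$. So \eqref{action} holds with the cocycle $\alpha_B/\alpha_{B^t}$, and $M_0$ is a birepresentation.

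Next we check the condition of Lemma \ref{criterion}. In $D=M_0^\op\otimes_PM_0$ put $\bar U_\nu=(U_\nu^*)^\op$. The unitaries $W_{\nu+\tilde x}=(\bar U_\nu\otimes U_\nu)\lambda_x$ form a representation of $V$, and
\[
W_x\bar U_\nu W_x^*=e(-X(x,\nu))\,\bar U_\nu .
\]
Together with the $\bar U_\nu$ they present $D$ as a twisted group algebra of $\Lambda\times V$. The radical of its commutator bicharacter is the lattice $\Lambda_X=\{x\in V\mid X(x,\Lambda)\subset\Z\}$. On the quotient $\Lambda\times\wh\Lambda$ the bicharacter is a perfect pairing. Hence $D$ is of type I, and its center is generated by the $W_x$ with $x\in\Lambda_X$ \cite{BaK}.

The left action of $y\in P$ multiplies $\bar U_\nu$ by $e(X(\nu,\tilde y))$. It multiplies $\lambda_x$ by
\[
e\big(\vartheta((\tilde x,0),(0,\tilde y))-\vartheta((0,\tilde y),(\tilde x,0))\big)=e(X(\tilde x,\tilde y)).
\]
So it multiplies each $W_x$ by $e(X(x,\tilde y))$. This is a perfect pairing of $\Lambda_X$ with $P$, and therefore $Z(D)\cong L^\infty(P)$ equivariantly. The computation for the other product is the same, with the arguments of $X$ exchanged. Thus $M_0$ is invertible.

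Finally we compute $L(M_0)$. Under \eqref{split}, the subgroup $(g\times1)\wh P$ consists of the classes $a=(v,m)$ with $m=-X(v,\cdot)\in\Lambda^*$. Write $v=\tilde y+\nu$ with $\nu\in\Lambda$, so that $a=(\tilde y,m+Q\nu)$. For the left action we have $\theta_v=\id$, and hence $\theta_y=\Ad U_\nu^*$. Since $\kappa(s,y)=e(\Theta(\tilde y,\tilde s))$, the cocycle of $z_a(M_0)$ is
\[
w_s=e\big(X(\tilde y,\tilde s)-X(v,\tilde s)+Q(\nu,\tilde s)\big)=e(X(\tilde s,\nu))=U_\nu^*\,\theta_s(U_\nu).
\]
So $a\in L(M_0)$. An inclusion between two Lagrangians is an equality, and the lemma follows.
\end{proof}

\subsection{Arbitrary Lagrangians}

\begin{theorem}\label{realize}
If $\gb{S,\alpha}$ is of abelian type, then every Lagrangian in $A(S,\alpha)$ is realizable.
\end{theorem}

\begin{proof}
The Lagrangian $\wh S$ is realized by $R_S$. Let $L$ be realizable and let $L'$ be any Lagrangian. We connect them in three steps.

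\emph{Step 1: reduction to a vector space and a finite group.} Every neighbourhood of $0$ in $A$ contains a compact subgroup $C$ such that $A/C$ is a Lie group. If the neighbourhood is small, then $b$ and $q$ are close to $1$ on $C$, and so are trivial on it. The group $C^\perp$ is dual to a Lie group, and is therefore generated by a compact set. Hence $C^\perp/C$ is of the form $\R^i\times U(1)^j\times\Z^k\times F$ with $F$ finite.

The form $q$ is trivial on any torus. Indeed, $b$ is trivial there by connectedness, and $q$ is then a character with $q(-a)=q(a)$. So we may enlarge $C$ until $C^\perp/C$ contains no torus. As this group is self-dual, it is then an orthogonal sum
\[
C^\perp/C=V\times F .
\]
Here $F$ is finite, $V$ is a real vector space, and $q|_V=e(Q(v,v)/2)$ for a nondegenerate form $Q$.

The subgroup $(L\cap C^\perp)+C$ is Lagrangian. Its sum with $L$ is the closed subgroup $L+C$, and $(L+C)/L$ is compact. By Lemma \ref{closed} we may therefore assume that $L$ and $L'$ contain $C$. From now on we regard them as Lagrangians of $V\times F$.

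\emph{Step 2: reduction to lattices.} Write $L$ as the product of a vector space of dimension $k$ and a discrete group. Choose a discrete subgroup $J\subset L$ such that $L/J$ is a $k$-dimensional torus. The group $J^\perp/L\cong\Z^k$ is dual to this torus. Lift a basis to elements $x_1,\dots,x_k$ of $J^\perp/J$.

Adding $t\in L/J$ to $x_i$ multiplies $q(x_i)$ by $b(t,x_i)$, and multiplies $b(x_i,x_j)$ by $b(t,x_j)$ for $j\neq i$. These values can be prescribed freely. So we can arrange successively that $q(x_i)=1$ and $b(x_i,x_j)=1$ for $j<i$. The preimage $L_1$ of the span of the $x_i$ is a discrete Lagrangian, and $L+L_1=J^\perp$. The same applies to $L'$. By Lemma \ref{closed} we may assume that $L$ and $L'$ are discrete. Being Lagrangian, they are also cocompact.

\emph{Step 3: rotation.} The lattices $\Lambda=L\cap V$ and $\Lambda'=L'\cap V$ are integral. The finite group $\Lambda^\#/\Lambda\times F$ contains the Lagrangian $L/\Lambda$. So the discriminant form of $\Lambda$ has the class $-[F]$ in the Witt group $W(\Q/\Z)$ of finite bilinear forms, and the same holds for $\Lambda'$. A class in $W(\Q)$ is determined by its signature and by the class of the discriminant form of any integral lattice in it \cite[Ch.~5]{Sch}. Hence the rational quadratic spaces $\Lambda_\Q$ and $\Lambda'_\Q$ are Witt equivalent. They have the same dimension, so there is a $g\in O(V,Q)$ with $g\Lambda_\Q=\Lambda'_\Q$.

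The group $O(\Lambda_\Q)$ is dense in $O(V,Q)$, because both are generated by reflections. After composing $g$ with a rational isometry, we may therefore assume that $g$ is close to $-1$. Then $1-g$ is invertible.

Change the gerbe so that $L=\wh S$, and restrict to the torus $P=V/\Lambda\subset S$. We have $A(P,\alpha)=(V+L)/(L\cap F)$. Its identity component is $V$, so the level of $P$ is $Q$. The Lagrangian $(g\times1)L$ lies in $V+L$, and its image in $A(P,\alpha)$ is $(g\times1)\wh P$. It is thus realizable by Lemma \ref{rotation}. It is commensurable with $L'$, so $L'$ is realizable by Lemma \ref{closed}.
\end{proof}

\section{Morita equivalence}\label{sec:morita}

\subsection{Classification}
Let $(S,L)$ be a Lagrangian pair for $\gb{G,\alpha}$. By Theorem \ref{realize} and Proposition \ref{induce} there is an invertible representation $M(S,L)$ with $\LL_{M(S,L)}=\LL(S,L)$. By Lemma \ref{unique}(b) it is unique up to equivalence, and its partner is unique up to isomorphism. We call this partner the \emph{dual of $\gb{G,\alpha}$ along $(S,L)$}. Its underlying group is an extension
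\[
1\to\wh L\to H\to G/S\to1 .
\]

\begin{theorem}\label{main}
Let $\gb{G,\alpha}$ be a multiplicative gerbe over a second countable locally compact group. The assignment $(S,L)\mapsto M(S,L)$ is a bijection from reduced Lagrangian pairs to equivalence classes of pointed representations. Consequently, the following are equivalent for a multiplicative gerbe $\gb{H,\beta}$:
\begin{enumerate}
\item it is Morita equivalent to $\gb{G,\alpha}$;
\item there is an invertible birepresentation of $\gb{G,\alpha}$ and $\gb{H,\beta}$;
\item it is isomorphic to the dual of $\gb{G,\alpha}$ along a reduced Lagrangian pair.
\end{enumerate}
\end{theorem}

\begin{proof}
A reduced pair is recovered from the supports of the objects of $\LL(S,L)$, so the assignment is injective. Let $M$ be pointed. We construct a reduced pair with $\LL_M\subset\LL(S,L)$.

Let $\XX,\YY\in\LL_M$. Their double braiding is the identity by Lemma \ref{unique}(a). It moves the joint spectral measure on $G^2$ by a map whose second component is $(x,y)\mapsto xyx^{-1}$. Hence $xy=yx$ almost everywhere, and the closed supports of $\XX$ and $\YY$ commute. These supports are invariant under conjugation. So the supports of all objects of $\LL_M$ generate a closed normal abelian subgroup $S$.

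The triviality of the double braiding now reads
\[
\Big(\int T^\XX_y\otimes dE^\YY(y)\Big)\Big(\int dE^\XX(x)\otimes T^\YY_x\Big)=1 .
\]
Let $\mathcal A$ be the commutative von Neumann algebra generated by $E^\XX$. The second factor commutes with $\mathcal A'\otimes1$, so the first does as well. Thus $T^\XX_y\in\mathcal A$ for $E^\YY$-almost every $y$. By \eqref{central}, $s\mapsto\Ad T^\XX_s$ is a Borel action of $S$ on $\mathcal A'$, and it is continuous by (A1). Its kernel is a closed subgroup containing the support of every $\YY$, so it is $S$. Therefore the $T^\XX_s$ with $s\in S$ lie in $\mathcal A$ and commute with each other. This gives $\tau_x(s,t)=\tau_x(t,s)$ for $x$ in the support of $\XX$. These supports generate $S$, so $\gb{S,\alpha}$ is of abelian type.

The objects of $\LL_M$ now have spectral measures on $A=A(S,\alpha)$. Let $L$ be the closed subgroup generated by their supports. It is $G$-invariant, $p(L)$ is dense in $S$, and $L\subset L^\perp$. The object $\XX_{L^\perp}$ centralizes $\LL_M$, and so belongs to $\LL_M$ by Lemma \ref{unique}(a). Hence $L^\perp=L$ and $\XX_L\in\LL_M$.

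It remains to see that $q|_L=1$. Restrict $M$ to $S$. Since $\XX_L\in\LL_M$, the infinite multiple of $z_{L^2L}(M|_S)$ is a multiple of the identity. For $a\in L$ we have $\delta_a\otimes L^2L\cong L^2L$. So $z_a(M|_S)$ and the identity have isomorphic infinite multiples. Both are invertible, so their endomorphism algebras are commutative, and they are therefore isomorphic. Now \eqref{isotropic} gives $q(a)=1$.

Thus $(S,L)$ is a reduced Lagrangian pair with $\LL_M\subset\LL(S,L)$. By Lemma \ref{unique}(b), $M\simeq M(S,L)$ and the partners are isomorphic. This proves the bijection, and that (1) implies (3). We have already seen that (3) implies (2), and that (2) implies (1).
\end{proof}

\subsection{Fibrewise Pontrjagin duality}
We say that $\gb{G,\alpha}$ and $\gb{H,\beta}$ are \emph{fibrewise Pontrjagin dual} if there are closed normal abelian subgroups $S\subset G$ and $S'\subset H$, an identification $G/S=H/S'=K$, and a 2-cochain $\psi$ on $G\times_KH$ such that
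\[
d\psi=\alpha/\beta,\qquad(s,s')\mapsto\psi(s,s')/\psi(s',s)\ \text{ is a perfect pairing of $S$ and $S'$}.
\]
Then $\Ind\C_\psi$ is a representation of $\gb{G,\alpha}$ on the space $K$, and $\gb{H,\beta}$ is its 2-group of automorphisms. For central $S$ this is the construction of \cite[\S5]{BUW}, written with Borel cochains.

\begin{proposition}\label{pontrjagin}
The fibrewise Pontrjagin duals of $\gb{G,\alpha}$ are its duals along the reduced Lagrangian pairs with $p(L)=S$.
\end{proposition}

\begin{proof}
Given $\psi$ as above, $\Ind\C_\psi$ is invertible by Example \ref{fourier} and Proposition \ref{extension}(b). The Lagrangian $L(\C_\psi)$ is $G$-invariant, and it is the section of $p$ given by \eqref{psi}.

Conversely, let $p(L)=S$ and let $M_0$ realize $L$. Every $\theta_s$ is inner, so $Z(M_0)=Z(M_0)^S=\C$. Choose implementing unitaries in a Borel way. They give an equivalence $M_0\simeq\C_{\psi_0}\otimes N$, where $N$ is a factor with trivial action. By \eqref{typeI}, $M_0$ is a factor of type I. All its automorphisms are inner, so the representation of $G\times_KH$ in Proposition \ref{extension} is equivalent to some $\C_\psi$. The pairing is perfect, because it identifies $S'$ with the group $\wh S$ of invertible endomorphisms of $\C_{\psi_0}$.
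\end{proof}

A dense subgroup of a discrete group is the whole group, so we obtain the following.

\begin{corollary}
Suppose that every closed normal abelian subgroup of $G$ is discrete. This holds if $G$ is discrete, or is a Lie group with semisimple identity component. Then the gerbes Morita equivalent to $\gb{G,\alpha}$ are exactly its fibrewise Pontrjagin duals.
\end{corollary}

\section{Examples}\label{sec:ex}

\subsection{Tori}

\begin{proposition}
Two multiplicative gerbes over tori with nondegenerate levels are Morita equivalent if and only if the corresponding even lattices belong to the same genus.
\end{proposition}

\begin{proof}
The genus of an even lattice determines, and is determined by, its signature and its discriminant quadratic form \cite[Cor.~1.9.4]{Nik}. By \eqref{split} this is the same information as the isometry class of $A$. Morita equivalent gerbes have isometric groups $A$ by Lemma \ref{abelian}.

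Conversely, an isometry $A'\cong A$ sends $\wh{P'}$ to a Lagrangian $L\subset A$. By Lemma \ref{abelian}, the dual along $L$ lives over the torus $\wh L$, and its level is the lattice $L\cap V$. This lattice is isometric to $\Lambda'$.
\end{proof}

For instance, the lattices $E_8\oplus E_8$ and $D_{16}^+$ define Morita equivalent gerbes over $U(1)^{16}$ which are not isomorphic.

\subsection{Connected Lie groups}
Let $U$ be the universal covering group of $PSL_2(\R)$, and let $z$ generate its center. Put $\Gamma=(U\times\R)/\langle(z,-1)\rangle$. This is a central extension of $PSL_2(\R)$ by $\R$. For real $t\neq0$, dualize $\gb{\Gamma,1}$ along the central subgroup $t^{-1}\Z$, with the trivial cochain. All translations lift strictly, so as in \cite[\S5.2]{BUW} we obtain a gerbe $\gb{G_t,\alpha_t}$ over the five-dimensional connected Lie group
\[
G_t=\Gamma/t^{-1}\Z\times U(1).
\]

\begin{theorem}\label{connected}
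The gerbes $\gb{G_t,\alpha_t}$ are all fibrewise Pontrjagin dual to $\gb{\Gamma,1}$, and so are all Morita equivalent. If $\Q+\Q t\neq\Q+\Q t'$, then $\gb{G_t,\alpha_t}$ and $\gb{G_{t'},\alpha_{t'}}$ are not fibrewise Pontrjagin dual.
\end{theorem}

\begin{proof}
The center of $G_t$ is $C=\R^2/\Z^2$, and the image of $z$ in it is $(t,0)$. The quotient $G_t/C=PSL_2(\R)$ is simple, so every closed normal abelian subgroup of $G_t$ lies in $C$. Suppose that the two gerbes are dual, with subgroups $S$ and $S'$. These are compact and dual to each other, and hence finite.

The center of $G_t/S$ is $C/S$. The commutator subgroup of $G_t/S$ is the image of $U$, and it meets the center in the cyclic group generated by $(t,0)$. An isomorphism $G_t/S\cong G_{t'}/S'$ therefore gives a matrix in $GL_2(\Q)$ which sends $(t,0)$ to $\pm(t',0)$ modulo $\Q^2$. Thus $t'\in\Q+\Q t$, and by symmetry $\Q+\Q t=\Q+\Q t'$.
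\end{proof}

This disproves the conjecture of \cite{BUW}; one may take $t=1$ and $t'=\sqrt2$. The second assertion of the theorem concerns only the underlying groups, and does not depend on the choice of a 2-category of representations.

\subsection{Compact Lie groups}
The gerbes of Theorem \ref{connected} are still connected by two dualities. We now show that the Morita equivalences obtained from noncommutative tori cannot be replaced by any chain of dualities.

Let $\Lambda\subset V=\R^8$ be the lattice $E_8$ in its usual coordinates, so that $\Lambda_\Q=\Q^8$ and the vectors $e_i\pm e_j$ with $i\ne j$ are roots. Let $P=V/\Lambda$ be the maximal torus of the compact group $E_8$. The Weyl group contains the subgroup
\[
K=\{\operatorname{diag}(\epsilon_1,\epsilon_2,\epsilon_3,1,\dots,1)\mid\epsilon_i=\pm1,\ \epsilon_1\epsilon_2\epsilon_3=1\}\cong(\Z/2)^2 .
\]
Let $G$ be the preimage of $K$ in the normalizer of $P$. Let $\alpha$ be the restriction to $G$ of the generator of $H^4(BE_8,\Z)$ whose level on $P$ is the standard form. Since $\Lambda$ is unimodular, $A(P,\alpha)=V$, with the given action of $K$.

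Choose an isometry of $V$ sending three mutually orthogonal roots to $\sqrt2e_1$, $\sqrt2e_2$ and $\sqrt2e_3$, and let $\Lambda'$ be the image of $\Lambda$. This lattice is even and unimodular. It is invariant under the reflections in these three roots, and hence under $K$. So $(P,\Lambda')$ is a Lagrangian pair. Let $\gb{H,\beta}$ be the dual along it.

\begin{theorem}\label{compact}
The gerbes $\gb{G,\alpha}$ and $\gb{H,\beta}$ live over compact Lie groups of dimension eight and are Morita equivalent. No finite chain of fibrewise Pontrjagin dualities connects them.
\end{theorem}

\begin{proof}
By Proposition \ref{induce}, $H$ is an extension of $K$ by the torus $V/\Lambda'$. Its level is the standard form, and the conjugation action is the given action of $K$ on $\Lambda'$.

Consider any gerbe $\gb{G_1,\alpha_1}$ over a compact Lie group whose identity component is a torus of definite level. Attach to it the rational quadratic space $\pi_1(G_1)\otimes\Q$, together with the group of isometries induced by conjugation. Let $\gb{G_2,\alpha_2}$ be a fibrewise Pontrjagin dual, with subgroups $S_1$ and $S_2$. The class of $\alpha_1$ vanishes on $S_1$, so by definiteness $S_1$ contains no torus and is finite. Then $S_2$ is finite too. The fibre product of $G_1$ and $G_2$ over their common quotient is a finite covering of both, and the classes of $\alpha_1$ and $\alpha_2$ agree on it. Hence $\gb{G_2,\alpha_2}$ is of the same kind and has an isomorphic invariant.

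For $G$ and for $H$ the group of isometries is $K$, and each nontrivial character of $K$ has a one-dimensional eigenspace. In $\Lambda_\Q$ these eigenspaces are the lines $\Q e_i$, whose nonzero vectors have square norm in $(\Q^\times)^2$. In $\Lambda'_\Q$ they are the lines $\Q\sqrt2e_i$, whose nonzero vectors have square norm in $2(\Q^\times)^2$. So the invariants differ.
\end{proof}

\section{Appendix A: Measurability}

We give $\Aut(M)$ and $U(M)$ their usual Polish topologies. For a Polish group $\Gamma$, we write $L^0(G,\Gamma)$ for the Polish group of classes of measurable maps, with convergence in measure.

\medskip
(A1) A Borel homomorphism of Polish groups is continuous \cite[9.10]{Kec}. A measurable map from a locally compact group to a standard Borel group which is multiplicative almost everywhere agrees almost everywhere with a Borel homomorphism \cite[App.~B]{Zim}.

\medskip
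(A2) A standard Borel group with a quasi-invariant probability measure has a unique compatible locally compact topology \cite[Thm.~7.1]{Mac}. This applies to a Borel extension of one locally compact group by another which has a Borel section, using the product of the Haar measure classes.

\medskip
(A3) A Borel surjection of standard Borel spaces whose fibres are the orbits of a Borel action of a Polish group has a Borel section \cite{Bur}, \cite[\S18]{Kec}. For the group $A(S,\alpha)$ we use its Borel structure as a subset of $S\times L^0(S,U(1))$.

\medskip
(A4) If $\rho$ is bijective and $w$ satisfies \eqref{morphism} almost everywhere, then $w$ agrees almost everywhere with a unique Borel family satisfying \eqref{morphism} everywhere. To see this, consider the pairs $(g,w)$ with $w$ unitary and satisfying the first equation of \eqref{morphism}. They form a standard Borel group under
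\[
(g,w)(h,w')=\big(gh,\ \rho(u(g,h))^*\,w\,\theta_g(w')\,u(g,h)\big).
\]
The product is associative because the two occurrences of $\alpha$ cancel. The second equation says that $g\mapsto(g,w_g)$ is a homomorphism, so (A1) applies.

It follows that the conjugacies of $M$ with itself form a closed subgroup of $\Aut(M)\ltimes L^0(G,U(M))$. Moreover $w_g$ is a Borel function of $g$, of $\rho$ and of the class of $w$, since
\[
w_g=\int\rho(u(g,h))\,w_{gh}\,u(g,h)^*\,\theta_g(w_h)^*\,d\nu(h)
\]
for any probability measure $\nu$ in the Haar class. The same argument applies to the functions $\chi$ of \S\ref{metric}.

\end{document}
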